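# The domain algebra and a Weyl–von Neumann theorem for $E_0$-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $E_0$-semigroup is a continuous semigroup $\alpha=\{\alpha_t:t\ge 0\}$ of normal unital $*$-endomorphisms of $\mathcal B(H)$, with $H$ separable. It is *proper* if $\alpha_t$ is not onto for $t>0$. Its generator $\delta_\alpha$ is a derivation, so the domain of $\delta_\alpha$ coincides with Arveson's domain algebra $\mathcal A_\alpha$. The central problem about $E_0$-semigroups is their classification up to cocycle conjugacy. This relation is defined by cocycles that are merely strongly continuous, and it makes no reference to generators or their domains.

We show that it is nevertheless an infinitesimal relation of the simplest kind. Two proper $E_0$-semigroups are cocycle conjugate if and only if, after a unitary change of coordinates, their domain algebras are equal and
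$$
\delta_\beta=\delta_\alpha+i[K,\,\cdot\,],
$$
where $K$ is a *compact* self-adjoint operator. The norm of $K$ can be made arbitrarily small, and the semigroups may be of type I, II or III. In particular, the domain algebra depends only on the product system.

Examples show that one cannot pass from bounded to relatively bounded perturbations. Every CCR flow has the same domain algebra as a type III semigroup that is as close to it as one likes, both in the relative norm of the generators and in norm uniformly in time. We also obtain a normal form for unbounded generators of $CP$-semigroups: apart from a small compact Hamiltonian, such a generator is a compression of a fixed derivation that depends only on the product system.

## 1. The generator up to compact perturbations

Let $\alpha$ be an $E_0$-semigroup on $\mathcal B(H)$, with generator $\delta$ and domain algebra $\mathcal A$. By Lemmas 1 and 2 of [5], $X$ belongs to $\mathcal A$ exactly when the supremum in
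$$
\|\delta X\|=\sup_{t>0}\,t^{-1}\|\alpha_t(X)-X\| \tag{1.1}
$$
is finite, and then (1.1) holds. Since each $\alpha_t$ is multiplicative, $\delta$ obeys the Leibniz rule on $\mathcal A$.

A *cocycle* for $\alpha$ is a strongly continuous family of unitaries with $u_{s+t}=u_s\alpha_s(u_t)$. It determines the *cocycle perturbation* $\operatorname{Ad}u_t\circ\alpha_t$. For a unitary $W$ we put $\alpha^W_t(X)=W\alpha_t(W^*XW)W^*$, and we write $\delta^W$ for the generator of $\alpha^W$. Two $E_0$-semigroups $\alpha,\beta$ are *cocycle conjugate* if some $\beta^W$ is a cocycle perturbation of $\alpha$. By Arveson's theorem [3], this holds exactly when their product systems are isomorphic.

If $h=h^*$ is bounded, the operator $\delta+i[h,\cdot]$, with domain $\mathcal A$, generates the perturbation of $\alpha$ by the cocycle which solves
$$
u_t=\mathbf 1+i\int_0^t u_s\alpha_s(h)\,ds. \tag{1.2}
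$$
These cocycles are very special, being Lipschitz in norm. Our main result says that they suffice.

**Theorem A.** *Let $\alpha$ and $\beta$ be proper $E_0$-semigroups and let $\epsilon>0$. The following are equivalent.*

1. *$\alpha$ and $\beta$ are cocycle conjugate.*
2. *There are a unitary $W$ and a compact self-adjoint operator $K$ with $\|K\|<\epsilon$ such that $W\mathcal A_\beta W^*=\mathcal A_\alpha$ and*
$$
\delta_\beta^W(X)=\delta_\alpha(X)+i[K,X],\qquad X\in\mathcal A_\alpha .
$$

Properness cannot be dropped. Any two automorphism groups of $\mathcal B(H)$ are cocycle conjugate, but a bounded perturbation does not make an unbounded generator bounded.

The implication (2) $\Rightarrow$ (1) follows from (1.2). For the converse, we first find isometries whose translates under $\alpha$ become almost orthogonal after a very short time, with *positive* overlaps (Lemmas 1 and 2). Averaging these over long intervals gives almost invariant isometries (Lemma 3 and the Proposition). An absorption argument turns the isometries into unitaries (Lemma 4), and an iteration makes the perturbation compact.

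We need the basic facts about the product system of a proper $E_0$-semigroup $\alpha$; see Chapter 2 of [6]. The space
$$
E_t=\{x\in\mathcal B(H):\ \alpha_t(X)x=xX\text{ for all }X\},\qquad t>0,
$$
is an infinite dimensional Hilbert space, with $x^*y=\langle x,y\rangle\mathbf 1$. Its unit vectors are isometries of $H$. Multiplication identifies $E_s\otimes E_t$ with $E_{s+t}$, and $\alpha_t(X)=\sum_i e_iXe_i^*$ for every orthonormal basis $(e_i)$ of $E_t$.

The commutant $\mathcal N_t=\alpha_t(\mathcal B(H))'$ is identified with $\mathcal B(E_t)$ by left multiplication. Ranks and traces of elements of $\mathcal N_t$ are computed on $E_t$. The algebras $\mathcal N_t$ increase with $t$, and $\alpha_s(\mathcal N_t)\subseteq\mathcal N_{s+t}$.

The space $E_L$ carries a group of rotations, defined by
$$
\tau_r(xy)=yx,\qquad x\in E_r,\quad y\in E_{L-r},\quad 0<r<L,
$$
and extended with period $L$. This unitary group is weakly measurable, hence strongly continuous (see §7 of [15]). We say that $y\in E_L$ has *frequency* $\omega$ if $\tau_ry=e^{i\omega r}y$ for all $r$. Frequencies lie in $(2\pi/L)\mathbb Z$, and the eigenvectors of $\tau$ span $E_L$.

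For a unit vector $y\in E_L=E_r\otimes E_{L-r}$, let $\rho_r(y)\in\mathcal N_r$ be its reduced density operator on $E_r$. Put also
$$
C_r(y)=y^*\alpha_r(y).
$$

**Lemma 1.** *Let $y\in E_L$, $z\in E_{L'}$ and $r>0$.*

(i) *For $X\in\mathcal N_L$ we have $y^*X\alpha_r(y)\in\mathcal N_r$. In particular $C_r(y)\in\mathcal N_r$, and $C_r(yz)=C_r(z)C_r(y)$.*

(ii) *If $y$ is a unit vector of frequency $\omega$ and $r<L$, then*
$$
C_r(y)=e^{-i\omega r}\rho_r(y),\qquad 
\langle\tau_r(y^2),y^2\rangle=e^{-2i\omega r}\operatorname{tr}\rho_r(y)^2 .
$$

*Proof.* For $Y\in\mathcal B(H)$ we have $\alpha_r(y)\alpha_r(Y)=\alpha_{L+r}(Y)\alpha_r(y)$ and $y^*\alpha_{L+r}(Y)=\alpha_r(Y)y^*$. Since $X$ commutes with $\alpha_{L+r}(Y)$, the first assertion follows. Thus $C_r(y)$ commutes with $\alpha_r(z)$, and
$$
C_r(yz)=z^*C_r(y)\alpha_r(z)=C_r(z)C_r(y).
$$

For (ii), take an orthonormal basis $(e_i)$ of $E_r$ and put $y_i=e_i^*y\in E_{L-r}$. Then $y=\sum_i e_iy_i$, and the eigenvalue equation reads $y=e^{-i\omega r}\sum_iy_ie_i$. Hence
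$$
C_r(y)=\sum_j y_j^*\,y\,e_j^*=e^{-i\omega r}\sum_{i,j}\langle y_j,y_i\rangle e_ie_j^*=e^{-i\omega r}\rho_r(y).
$$
Now let $x=y^2$ and $x_i=e_i^*x$. Since $\alpha_r(x)e_i=e_ix$, we have $e_i^*C_r(x)e_i=\langle x_ie_i,x\rangle\mathbf 1$. Summing over $i$ gives $\operatorname{tr}C_r(x)=\langle\tau_rx,x\rangle$. Finally, $C_r(x)=C_r(y)^2$ by (i). ∎

**Lemma 2.** *For every $T>0$ there is a unit vector $m$ in some $E_\ell$ such that*
$$
C_r(m)\ge0,\qquad \operatorname{tr}C_r(m)\le1\qquad(0<r\le T),
$$
*and $\sup_{\eta\le r\le T}\|C_r(m)\|<1$ for every $\eta>0$.*

*Proof.* Fix $L>T$. The operator $\tau_{L/2}$ is the flip of $E_{L/2}\otimes E_{L/2}$, so its $-1$ eigenspace is nonzero. Choose in it a unit eigenvector $y$ of $\tau$. Its frequency $\omega$ is nonzero. Write $\rho_r=\rho_r(y)$.

For a rank-one projection $p$ on $E_{L/2}$, the projections $p\otimes\mathbf 1$ and $\mathbf 1\otimes p$ have equal expectations in $y$, and their product annihilates $y$. Therefore $\|\rho_{L/2}\|\le\frac12$.

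Because $y$ is an eigenvector of $\tau$, its reduced density operator on *any* subinterval of length $s$ is $\rho_s$. Let $s=L/2n$, and let $p$ be a rank-one projection with $\operatorname{tr}(p\rho_s)=\|\rho_s\|$. Testing $\rho_{L/2}$ against $p^{\otimes n}$ gives $\frac12\ge 1-n(1-\|\rho_s\|)$, that is,
$$
1-\|\rho_s\|\ge s/L,\qquad s=L/2n,\quad n=1,2,\dots \tag{1.3}
$$

It follows that no $\rho_r$ with $0<r<L$ has rank one. Indeed, suppose one does. Choose $s=L/2n<\min(r,L-r)$ and write
$$
E_L=E_s\otimes E_{r-s}\otimes E_s\otimes E_{L-r-s}.
$$
The state of $y$ on the first two factors is pure, so its state on the middle two is a product state. That state is also pure. Hence the second factor is in a pure state, and then so is the first, contrary to (1.3).

Put $g(r)=e^{2i\omega r}\langle\tau_r(y^2),y^2\rangle$. This function is continuous and has period $L$. By Lemma 1 it equals $\operatorname{tr}\rho_r^2$ on $(0,L)$. So $g$ is real, and the frequencies occurring in $y^2$ are symmetric about $2\omega$.

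If there were only finitely many of them, $g$ would be smooth and even, and $1-g(s)=O(s^2)$. Since $g(s)\le\|\rho_s\|$, this contradicts (1.3). The frequencies occurring in $y^2$ are therefore unbounded in both directions.

Choose a unit vector $z\in E_{2L}$ whose frequency $\omega'$ has sign opposite to that of $\omega$. Choose positive integers $a,b$ with $a\omega+b\omega'=0$, and set $m=y^az^{2b}y^a$. By Lemma 1 the phases cancel:
$$
C_r(m)=\rho_r^{\,a}\,\rho_r(z)^{2b}\,\rho_r^{\,a},\qquad 0<r\le T.
$$
This operator is positive and has trace at most $1$. Its norm is at most $\|\rho_r\|\le g(r)^{1/2}$, and $g$ is continuous and less than $1$ on $(0,T]$. ∎

Fix a positive integer $T$ and a nonzero projection $q$ that is fixed by $\alpha$. For $j\in\mathcal B(H)$ and a real function $g\in C_c(0,T)$, write
$$
j(g)=\int_0^Tg(s)\alpha_s(j)\,ds .
$$
We call a projection *finite* if it belongs to $\mathcal N_1$ and has finite rank on $E_1$.

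**Lemma 3.** *Let $P$ be a rank-one projection on $H$, $F$ a finite projection, $\mathcal G$ a finite set of real functions in $C_c(0,T)$, and $\eta>0$. There are an operator $j=qj$ and a finite projection $F'\ge F$ such that $Q=\alpha_T(F'-F)$ satisfies*
$$
\|j(g)-Qj(g)\|<\eta,\qquad \|j(g)^*j(g)-P(g^2)\|<\eta,\qquad g\in\mathcal G .
$$

*Proof.* The projection $q$ commutes with every $E_t$, and it has infinite rank because $q=\alpha_1(q)$. Choose an isometry $J$ with $qJ=J$. Take $m$ from Lemma 2, and put $C_r=C_r(m)$ and $\lambda_r=\|C_r\|$. As $r\to0$ we have $C_r\to\mathbf 1$ strongly, so $\lambda_r\to1$. Define
$$
Z_N=\int_0^T\lambda_r^N\,dr,\qquad d\nu_N(r)=Z_N^{-1}\lambda_r^N\,dr,\qquad D_{r,N}=\lambda_r^{-N}C_r^N,
$$
with $D_{r,N}=0$ when $\lambda_r=0$. By the last assertion of Lemma 2, the probability measures $\nu_N$ converge weakly to the point mass at $0$.

Let $p_r\in\mathcal N_r$ be a rank-one projection onto a top eigenvector of $C_r$. Since $\operatorname{tr}C_r\le1$, the other eigenvalues are at most $1-\lambda_r$. For small $r$ we thus have
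$$
\mathbf 1\ge D_{r,N}\ge p_r\ge C_r-(1-\lambda_r)\mathbf 1 .
$$
Consequently
$$
D_{r,N}\to\mathbf 1\quad\text{strongly as }r\to0,\text{ uniformly in }N. \tag{1.4}
$$

We shall take
$$
j=(2Z_N)^{-1/2}\,z\,m^NJP,
$$
where $z$ is a unit vector of $E_{T+1}$. This operator has rank one and satisfies $qj=j$. We choose first $z$, then $N$, and finally $F'$.

Let $X\in\mathcal N_1$ be self-adjoint. For $0<s<T$ we have $\alpha_{T-s}(X)\in\mathcal N_{T+1}$. By Lemma 1, the operator
$$
G_{s,r}=z^*\alpha_{T-s}(X)\alpha_r(z)
$$
belongs to $\mathcal N_r$, so it commutes with $\alpha_r(m^N)$. Splitting the double integral along the diagonal gives $j(g)^*\alpha_T(X)j(g)=A+A^*$, where
$$
A=\frac12\int_0^T\!\!\int_0^T g(s)g(s+r)\,\alpha_s\big(PJ^*D_{r,N}G_{s,r}\,\alpha_r(JP)\big)\,ds\,d\nu_N(r). \tag{1.5}
$$

*Choice of $z$.* With $X=F$, formula (1.5) gives a bound independent of $N$:
$$
\|\alpha_T(F)j(g)\|^2\le\|g\|_\infty^2\int_0^T\|\alpha_s(F)z\|\,ds. \tag{1.6}
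$$
Let $(w_n)$ be an orthonormal sequence in $E_{1/2}$, and put $z_n=w_n^{2T+2}$. Fix $s\in(0,T)$. The interval $[s,s+1]$ contains an interval $[k/2,(k+1)/2]$, with $k$ an integer, and $z_n=\alpha_{k/2}(w_nw_n^*)z_n$. Hence
$$
\|\alpha_s(F)z_n\|\le\|F\,\alpha_{k/2-s}(w_nw_n^*)\| .
$$
The projections $\alpha_{k/2-s}(w_nw_n^*)$ belong to $\mathcal N_1$ and tend strongly to $0$, while $F$ has finite rank on $E_1$. So the right side tends to $0$. By dominated convergence we can fix $z=z_n$ so that (1.6) is less than $\eta^2/4$ for all $g\in\mathcal G$.

*Choice of $N$.* With $X=\mathbf 1$ we have $G_{s,r}=C_r(z)$. As $r\to0$, the operators
$$
\alpha_r(PJ^*)\,C_r(z)^*D_{r,N}\,JP
$$
tend strongly to $P$, uniformly in $N$, by (1.4). They vanish on the kernel of $P$, so the convergence is in *norm*. Their adjoints are the operators inside $\alpha_s$ in (1.5). Since $\nu_N$ concentrates at $0$, it follows that $A\to\frac12P(g^2)$ in norm as $N\to\infty$. The second inequality of the lemma therefore holds for large $N$. Fix such an $N$.

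*Choice of $F'$.* Let $F'$ increase to $\mathbf 1$ through a sequence of finite projections dominating $F$. Because $j$ has rank one,
$$
\|(\mathbf 1-\alpha_T(F'))j(g)\|\le\int_0^T|g(s)|\,\|(\mathbf 1-\alpha_{T-s}(F'))j\|\,ds\to0 .
$$
Together with the bound on (1.6), this gives the first inequality. ∎

**Proposition.** *Let $\alpha$ be a proper $E_0$-semigroup, $q\ne0$ a projection fixed by $\alpha$, and $\epsilon>0$. There is an isometry $S\in\mathcal A$ with $qS=S$ and $\|\delta S\|<\epsilon$.*

*Proof.* For a large integer $T$, choose a real $f\in C_c^1(0,T)$ with $\|f\|_2=1$ and $\|f'\|_2<\epsilon/6$. Let $P_1,P_2,\dots$ be rank-one projections with sum $\mathbf 1$, and let $0<\eta<1$.

Apply Lemma 3 repeatedly, with $\mathcal G=\{f,f'\}$ and tolerance $2^{-k}\eta$ at step $k$, taking for $F$ the projection $F'$ of the previous step. This gives operators $j_k=qj_k$ and mutually orthogonal projections $Q_k$ such that, for $g\in\mathcal G$,
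$$
\|j_k(g)-Q_kj_k(g)\|<2^{-k}\eta,\qquad\|j_k(g)^*Q_kj_k(g)-P_k(g^2)\|<2^{1-k}\eta .
$$
The operators $Q_kj_k(g)$ have orthogonal ranges, and $\sum_kP_k(g^2)=\|g\|_2^2\,\mathbf 1$. Hence
$$
S_g=\sum_kj_k(g)
$$
converges strongly, with bounded partial sums, and $\|S_g^*S_g-\|g\|_2^2\mathbf 1\|$ is bounded by a constant times $\eta$. Take $\eta$ so small that $\|S_f^*S_f-\mathbf 1\|\le\frac12$ and $\|S_{f'}\|<\epsilon/6$.

Translation of the variable of integration gives
$$
\alpha_t(j_k(f))-j_k(f)=-\int_0^t\alpha_s(j_k(f'))\,ds .
$$
We may sum this over $k$, since $\alpha_s$ is normal. By (1.1), $S_f\in\mathcal A$ and $\|\delta S_f\|<\epsilon/6$.

Let $B=(S_f^*S_f)^{-1/2}$. The binomial series, (1.1) and the Leibniz rule show that $B\in\mathcal A$, with $\|B\|\le\sqrt2$ and $\|\delta B\|\le\sqrt2\,\|\delta(S_f^*S_f)\|$. The isometry $S=S_fB$ satisfies $qS=S$ and $\|\delta S\|\le4\sqrt2\,\|\delta S_f\|<\epsilon$. ∎

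**Lemma 4.** *Let $\gamma$ be a proper $E_0$-semigroup on $\mathcal B(H)$ and let $\epsilon>0$.*

(i) *For every cocycle perturbation $\gamma'=\operatorname{Ad}u\circ\gamma$ there are a unitary $W$ and a self-adjoint $h$ with $\|h\|<\epsilon$ such that $\gamma^W$ has generator $\delta_{\gamma'}+i[h,\cdot]$.*

(ii) *Let $u^{(n)}$ be cocycles for $\gamma$ that tend strongly to $\mathbf 1$, uniformly on bounded intervals, and let $\mathcal F\subset H$ be finite. For $u=u^{(n)}$ with $n$ large, $W$ in* (i) *can be chosen so that $\|W\xi-\xi\|<\epsilon$ for all $\xi\in\mathcal F$.*

*Proof.* On $\tilde H=H\oplus H$ consider the proper $E_0$-semigroup
$$
\tilde\gamma_t\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}
=\begin{pmatrix}\gamma_t(X_{11})&\gamma_t(X_{12})u_t^*\\u_t\gamma_t(X_{21})&u_t\gamma_t(X_{22})u_t^*\end{pmatrix}.
$$
It fixes the projections $p,q$ onto the two summands. Let $\tilde\delta$ denote its generator, and also that of $\tilde\gamma\otimes\mathrm{id}$ on $\tilde H\otimes\ell^2(\mathbb N)$. We regard $\tilde H$ as the first summand of $\tilde H\otimes\ell^2(\mathbb N)$. Put $\bar p=p\otimes\mathbf 1$, and let $s$ be the unilateral shift on the second factor. The operators $p,q,\bar p,s$ are all fixed by $\tilde\gamma\otimes\mathrm{id}$.

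Let $\eta>0$. The Proposition gives an isometry $S$ of $\tilde H\otimes\ell^2(\mathbb N)$ with $qS=S$ and $\|\tilde\delta S\|<\eta$. For $N\ge0$ put
$$
R=Ss^N\bar p,\qquad U=Rp+RsR^*+(q-RR^*).
$$
The three terms of $U$ are partial isometries. Their initial projections are $p$, $RR^*$ and $q-RR^*$, with sum $p+q$. Their final projections are $RpR^*$, $Rss^*R^*$ and $q-RR^*$, with sum $q$. So $U$ is an isometry of $\tilde H$ onto $q\tilde H$, and $\|\tilde\delta U\|\le5\eta$.

For $\zeta\in q\tilde H$ we have $\|U\zeta-\zeta\|\le2\|s^{*N}S^*\zeta\|$, which tends to $0$ as $N\to\infty$. Hence $U$ can be made to move finitely many given vectors of $q\tilde H$ as little as we wish. Interchanging $p$ and $q$ gives an isometry $U'$ of $\tilde H$ onto $p\tilde H$ with the corresponding properties.

For any unitary $Y$ in the domain of $\tilde\delta$, we have
$$
UYU'^*=\begin{pmatrix}0&0\\W&0\end{pmatrix},\qquad
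\tilde\delta(UYU'^*)=\begin{pmatrix}0&0\\D&0\end{pmatrix},
$$
where $W$ is unitary and $\|D\|\le10\eta+\|\tilde\delta Y\|$. The Leibniz rule shows that $W\mathcal A_\gamma W^*=\mathcal A_{\gamma'}$, that $DW^*$ is skew-adjoint, and that
$$
\delta_{\gamma'}(X)=\delta_\gamma^W(X)+[DW^*,X],\qquad X\in\mathcal A_{\gamma'}.
$$
We set $h=iDW^*$. Taking $Y=\mathbf 1$ and $\eta<\epsilon/20$ proves (i).

For (ii), let $v$ be the matrix unit that maps $\xi\oplus0$ to $0\oplus\xi$. Put
$$
a=\frac1T\int_0^T\tilde\gamma_t(v)\,dt,\qquad Y=\exp\Big(\frac\pi2(a-a^*)\Big).
$$
By (1.1), $\|\tilde\delta a\|\le2/T$ and $\|\tilde\delta Y\|\le2\pi/T$. Fix $T>4\pi/\epsilon$, so that again $\|h\|<\epsilon$.

As $n\to\infty$, the operators $a$ and $a^*$ tend strongly to $v$ and $v^*$. Thus $Y$ tends strongly to $v-v^*$, which maps $\xi\oplus0$ to $0\oplus\xi$. For large $n$, choose $U'$ so that it almost fixes each $\xi\oplus0$, and $U$ so that it almost fixes each $0\oplus\xi$, for $\xi\in\mathcal F$. Then $W$ almost fixes $\mathcal F$. ∎

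*Proof of Theorem A.* Assume (1). We may suppose that $\alpha$ is a cocycle perturbation of $\beta$. We construct unitaries $W_n$ and self-adjoint operators $K_n,h_n$, with $K_n$ of finite rank, such that
$$
\delta_\beta^{W_n}=\delta_\alpha+i[K_n+h_n,\cdot],\qquad\|h_n\|<2^{-n}\epsilon,\qquad \|K_{n+1}-K_n\|\le\|h_n\|. \tag{1.7}
$$
Lemma 4(i) provides $W_1$ and $h_1$, with $K_1=0$. Let $(\xi_k)$ be a dense sequence in $H$.

Suppose that stage $n$ has been reached, and put $\gamma=\beta^{W_n}$. Let $P_l\uparrow\mathbf 1$ be projections of finite rank on $H$, and put $g_l=P_lh_nP_l-h_n$. This sequence is bounded and tends strongly to $0$. By (1.2), the cocycles for $\gamma$ generated by $g_l$ satisfy
$$
\|u^{(l)}_t\xi-\xi\|\le\int_0^t\|\gamma_s(g_l)\xi\|\,ds\to0,
$$
uniformly on bounded intervals. The corresponding perturbations of $\gamma$ have generators $\delta_\alpha+i[K_n+P_lh_nP_l,\cdot]$.

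For large $l$, Lemma 4(ii) gives a unitary $V$ such that $W_{n+1}=VW_n$ satisfies (1.7), with $K_{n+1}=K_n+P_lh_nP_l$. We can require that $V$ move each of the vectors $\xi_k$ and $W_n\xi_k$, $k\le n$, by less than $2^{-n}$.

Then $W_n$ and $W_n^*$ both converge strongly, so $W=\lim W_n$ is unitary, and $\beta_t^{W_n}(X)\to\beta^W_t(X)$ strongly for all $X$ and $t$. Also $K_n+h_n$ converges in norm to a compact operator $K$ with $\|K\|\le\sum\|h_n\|<\epsilon$. By (1.2) and (1.7), $\beta^{W_n}_t$ converges in norm to the semigroup generated by $\delta_\alpha+i[K,\cdot]$. The two limits agree, which is (2). ∎

**Corollary.** *Up to unitary equivalence, the domain algebra of a proper $E_0$-semigroup depends only on its product system. That algebra, together with the class of its generator modulo commutators with compact operators, is a complete invariant for cocycle conjugacy.*

For example, let $\delta_n$ generate the CCR flow of rank $n$, $1\le n\le\infty$. Every $E_0$-semigroup of type $\mathrm I_n$ is cocycle conjugate to this flow [3]. It is therefore conjugate to one with generator $\delta_n+i[K,\cdot]$, where $K$ is compact and as small as we please.

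## 2. Examples

The symbol of a derivation vanishes, so the domain algebra is the only one of the two invariants of [5] that carries information about an $E_0$-semigroup. We now show that it does not determine the type. The same examples show that the bounded perturbations in Theorem A cannot be replaced by relatively bounded ones.

Recall that a *unit* is a strongly continuous semigroup of isometries $u_t\in E_t$, and that a semigroup without units is of type III. The first such semigroup was found by Powers [18]. As in his construction and in Tsirelson's [21], we accumulate small effects over infinitely many scales.

**Theorem B.** *Let $\gamma$ be an $E_0$-semigroup of type $\mathrm I_n$, $n\ge1$, and let $0<\epsilon<\frac12$. There is an $E_0$-semigroup $\beta$ of type III on the same $\mathcal B(H)$ such that $\mathcal A_\beta=\mathcal A_\gamma$ and*
$$
\|\delta_\beta X-\delta_\gamma X\|\le\epsilon\|\delta_\gamma X\|\quad(X\in\mathcal A_\gamma),\qquad\sup_{t\ge0}\|\beta_t-\gamma_t\|\le\epsilon .
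$$

We detect the absence of units by the swap test for product states (compare [12]). Fix a unit vector $e\in H$, and let $\Sigma$ be the flip of $H\otimes H$. For an $E_0$-semigroup $\beta$ and an interval $I=(a,b)$, put
$$
\Sigma_I=(\beta_a\otimes\beta_a)(\Sigma)\,(\beta_b\otimes\beta_b)(\Sigma).
$$
Under the identification $H=E_a\otimes E_{b-a}\otimes H$, this operator interchanges the two copies of $E_{b-a}$. For a finite family $\mathcal I$ of disjoint intervals, define
$$
\pi(\beta,\mathcal I)=\Big\langle e\otimes e,\ \prod_{I\in\mathcal I}\tfrac12(\mathbf 1+\Sigma_I)\,e\otimes e\Big\rangle .
$$

Suppose that $\beta$ has a unit $u$ and that the intervals lie in $(0,s)$. Since $u_s$ is a product vector for every partition of $(0,s)$, each $\Sigma_I$ fixes the range of $u_s\otimes u_s$. Hence
$$
\pi(\beta,\mathcal I)\ge\|u_s^*e\|^4, \tag{2.1}
$$
and the right side tends to $1$ as $s\to0$.

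**Lemma 5.** *Let $\gamma$ be of type $\mathrm I_n$, $n\geq1$, and let $0<\theta<\frac12$ and $s>0$. There is a bounded self-adjoint $h$ such that the semigroup $\gamma'$ generated by $\delta_\gamma+i[h,\cdot]$ has the following properties.*

(i) *$\|[h,X]\|\le2\theta\|\delta_\gamma X\|$ for $X\in\mathcal A_\gamma$.*

(ii) *For every $r\geq0$, $\gamma'_r=\operatorname{Ad}v_r\circ\gamma_r$ for some unitary $v_r$ with $\|v_r-\mathbf 1\|\le\theta$.*

(iii) *$\pi(\gamma',\mathcal I)<\frac14$ for some finite family $\mathcal I$ of disjoint intervals in $(0,s)$.*

*Proof.* Identify $E_t$ with $L^2$ of Wiener measure for an $n$-dimensional Brownian motion on $[0,t]$. The constant functions form a unit $u$. Let $B$ be the first coordinate of the motion. Bounded functions of its increments over $[0,t]$ act as elements of $\mathcal N_t$. All these operators commute, and $\gamma_r$ translates them by $r$. For $t>0$, to be chosen below, put
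$$
h=\frac\theta t\cos\Big(\frac{B_t-B_0}{\sqrt t}\Big)\in\mathcal N_t .
$$
Then $[h,X]=[h,X-\gamma_t(X)]$, and (i) follows from (1.1).

The cocycle (1.2) is $w_r=\exp\big(i\int_0^r\gamma_x(h)\,dx\big)$. The part of the integral with $x\le r-t$ belongs to $\mathcal N_r$, so it commutes with the range of $\gamma_r$. The remaining part has norm at most $\theta$. This proves (ii).

For $I=(a,b)$, let $\Sigma_I$ and $\Sigma'_I$ be the operators associated with $\gamma$ and $\gamma'$. We have $w_b=w_a\gamma_a(w_{b-a})$, and $w_{b-a}\otimes w_{b-a}$ commutes with $\Sigma$. Hence $\Sigma'_I=\operatorname{Ad}(w_b\otimes w_b)(\Sigma_I)$.

Take $I_k=((3k+1)t,(3k+2)t)$ for $k=0,\dots,M-1$. Only the operators $\gamma_x(h)$ whose time window meets $I_k$ affect this conjugation. Therefore
$$
\Sigma'_{I_k}=\operatorname{Ad}(V_k\otimes V_k)(\Sigma_{I_k}),\qquad V_k=\exp\Big(i\int_{3kt}^{(3k+2)t}\gamma_x(h)\,dx\Big).
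$$
These operators act on the disjoint intervals $(3kt,(3k+3)t)$.

By Brownian scaling, the expectation of $\frac12(\mathbf 1+\Sigma'_{I_k})$ in the state given by $u\otimes u$ is a number $\kappa$ independent of $k$ and $t$. Explicitly, put
$$
\Phi(B)=\theta\int_0^2\cos(B_{r+1}-B_r)\,dr,
$$
$$
\square=\Phi(x+y)-\Phi(x'+y)-\Phi(x+y')+\Phi(x'+y').
$$
Here $x,x'$ are Brownian paths with increments only in $(1,2)$, the paths $y,y'$ have increments only in $(0,1)\cup(2,3)$, and the four are independent. Then $\kappa=\frac12(1+\mathbb E\cos\square)$.

The function $\square$ is continuous in the uniform norm, and $|\square|\le8\theta<2\pi$. It is not identically zero. To see this, take $x'=y'=0$, and let $x$ and $y$ approximate jumps of size $\pi$ just after and just before time $1$; then $\square$ approaches $4\theta$. Since Wiener measure has full support, $\kappa<1$.

Choose $M$ with $\kappa^M<\frac14$. As $t\to0$ we have $u_{3Mt}u_{3Mt}^*e\to e$, so $\pi(\gamma',\{I_k\})\to\kappa^M$. Thus (iii) holds for small $t$. ∎

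*Proof of Theorem B.* Put $\gamma^0=\gamma$. Obtain $\gamma^k$ and $\mathcal I_k$ from $\gamma^{k-1}$ by Lemma 5, with $s=1/k$ and $\theta=\theta_k$. Each $\gamma^k$ is again of type $\mathrm I_n$ and has domain algebra $\mathcal A_\gamma$.

By (ii), step $k$ changes $\pi(\cdot,\mathcal I_j)$ by at most $4|\mathcal I_j|\theta_k$. We choose the $\theta_k$ successively so that
$$
\prod_k(1+2\theta_k)\le1+\epsilon,\qquad4|\mathcal I_j|\theta_k\le2^{-k-2}\quad(j<k).
$$
By (ii), the maps $\gamma^k_t$ and their tensor squares converge in norm, uniformly in $t$. The limit is an $E_0$-semigroup $\beta$ with $\|\beta_t-\gamma_t\|\le\epsilon$. For every $j$ we have $\pi(\beta,\mathcal I_j)\le\frac12$. Since the intervals of $\mathcal I_j$ lie in $(0,1/j)$, (2.1) shows that $\beta$ has no unit.

Let $X\in\mathcal A_\gamma$. By (i), $\delta_{\gamma^k}X$ converges in norm to an operator $Y$ with $\|Y-\delta_\gamma X\|\le\epsilon\|\delta_\gamma X\|$. Passing to the limit in
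$$
\gamma_t^k(X)-X=\int_0^t\gamma^k_s(\delta_{\gamma^k}X)\,ds
$$
gives $X\in\mathcal A_\beta$ and $\delta_\beta X=Y$.

Finally, $\|\delta_\gamma(1-\delta_\gamma)^{-1}\|\le2$, so $(\delta_\beta-\delta_\gamma)(1-\delta_\gamma)^{-1}$ has norm at most $2\epsilon<1$. Hence $1-\delta_\beta$ maps $\mathcal A_\gamma$ onto $\mathcal B(H)$. It is injective on $\mathcal A_\beta$, so $\mathcal A_\beta=\mathcal A_\gamma$. ∎

## 3. The generator of a $CP$-semigroup: a normal form

Bounded generators of $CP$-semigroups were determined by Lindblad [16] and by Gorini, Kossakowski and Sudarshan [11]. Evans and Lewis [10] characterized them by conditional complete positivity. Arveson [4] showed that their minimal dilations are of type I.

For unbounded generators, Arveson [5] introduced the domain algebra and proved that the symbol is negative there. He also found that this algebra need not be dense. Androulakis and Ziemke [1] obtained Lindblad-like formulas on the domain algebra, assuming that the domain contains suitable operators of finite rank. Siemon, Holevo and Werner [20] give generators that are not of standard Lindblad form, and they pose the description of all generators as an open problem.

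Theorem A yields a normal form that applies to the whole domain and needs no regularity hypothesis. We use Bhat's dilation theorem [7]: for every $CP$-semigroup $\phi$ on $\mathcal B(H_0)$ there are an $E_0$-semigroup $\alpha$ on some $\mathcal B(H)$ and an isometry $V:H_0\to H$ with
$$
V^*\alpha_t(Y)V=\phi_t(V^*YV),\qquad Y\in\mathcal B(H). \tag{3.1}
$$
There is a minimal such $\alpha$, unique up to conjugacy, and its product system is called the product system of $\phi$.

For each product system $E$ with infinite dimensional fibers, fix one $E_0$-semigroup having that product system (see [6] for existence). Write $\delta_E$ and $\mathcal A_E$ for its generator and domain algebra.

**Theorem C.** *Let $\phi$ be a $CP$-semigroup on $\mathcal B(H_0)$ whose minimal dilation is proper. Let $E$ be its product system, $L$ its generator and $\mathcal D$ the domain of $L$. For every $\epsilon>0$ there are an isometry $V$ and a compact self-adjoint operator $K$ with $\|K\|<\epsilon$ such that $\mathcal D=V^*\mathcal A_EV$ and*
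$$
L(V^*YV)=V^*\big(\delta_E(Y)+i[K,Y]\big)V,\qquad Y\in\mathcal A_E .
$$

*Proof.* By Theorem A, we may replace the minimal dilation by a conjugate semigroup whose generator is $\delta=\delta_E+i[K,\cdot]$, with domain $\mathcal A_E$. Integrating (3.1) against $e^{-t}\,dt$ gives
$$
V^*\,(1-\delta)^{-1}(Y)\,V=(1-L)^{-1}(V^*YV).
$$
The map $Y\mapsto V^*YV$ is onto $\mathcal B(H_0)$, and the two resolvents have ranges $\mathcal A_E$ and $\mathcal D$. Hence $\mathcal D=V^*\mathcal A_EV$. Differentiating (3.1) at $t=0$ gives the formula for $L$. ∎

Thus $\mathcal D$, which need not be an algebra, is always a compression of one. That algebra is the same for all $CP$-semigroups with a given product system. When the product system is of type $\mathrm I_n$, we may take for $\delta_E$ the generator of the CCR flow of rank $n$. By [4] and [17], this covers bounded generators with proper dilation, as well as the CCR heat flow and the Cauchy flow discussed in [5].

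**Remarks.** The classical model for Theorem A is the Weyl–von Neumann theorem. Two bounded self-adjoint operators are unitarily equivalent modulo a compact operator exactly when their essential spectra agree. For a proper $E_0$-semigroup the product system takes over the role of the essential spectrum, and no further spectral obstruction remains.

Several ideas in Section 1 have earlier sources.

- The passage from almost intertwining isometries to unitaries in Lemma 4 is the absorption argument from Voiculescu's theorem [22]. The use of a partition of unity in the Proposition follows Arveson's proof of that theorem [2].
- In discrete time, the role of $m$ is played by Cuntz's nonperiodic words [9].
- Approximation of cocycles by coboundaries is known for the shift of a Cuntz algebra, by work of Rørdam [19], and for flows on $C^*$-algebras with the Rohlin property, by work of Kishimoto [14]. No such property is assumed here. Lemma 2 supplies a substitute in every product system, including those without units.
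- The second identity in Lemma 1(ii) is a form of the replica identity used to compute entanglement entropy [8].

For accounts of the classification theory and of the known examples, see [6] and [13].

Two questions remain open. We do not know whether $K$ in Theorem A can be taken to be Hilbert–Schmidt, as it can in von Neumann's theorem. We also do not know whether the algebra $\mathcal A_E$ alone distinguishes CCR flows of different ranks. By Theorem B it does not determine $E$.
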